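\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Drig}{\mathbf{D}_{\mathrm{rig}}}
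\newcommand{\Dcris}{\mathbf{D}_{\mathrm{cris}}}
\newcommand{\Dst}{\mathbf{D}_{\mathrm{st}}}
\newcommand{\Ddif}{\mathbf{D}^+_{\mathrm{dif}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\unr}{unr}
\DeclareMathOperator{\diag}{diag}

\title{Galois representations of conductor one with exceptional monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ we construct representations of the absolute Galois group of $\Q$ that are unramified outside $p$, crystalline at $p$, and have open image in $E_8(\Qp)$. The same holds for $G_2$, $F_4$, $E_7$ and every other split adjoint group whose Weyl group contains $-1$. A positive proportion of all Hodge--Tate cocharacters occurs. The other adjoint groups, including $E_6$, are realized in conductor one over imaginary quadratic fields.
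\end{abstract}

\maketitle

\section{Introduction}

Which algebraic groups occur as the Zariski closure of the image of a geometric $p$-adic representation of $\Gal_\Q=\Gal(\overline\Q/\Q)$? The most restrictive form of this question allows no bad reduction at all. A $p$-adic representation of the Galois group of a number field has \emph{conductor one} if it is unramified at the finite places away from $p$ and crystalline at the places above $p$. The first example with large image over $\Q$ is the representation attached to Ramanujan's form $\Delta$.

\subsection{Serre's question and exceptional monodromy}
Serre asked whether $G_2$ and $E_8$ are motivic Galois groups \cite[Question 8.8]{Serre}. Dettweiler and Reiter treated $G_2$ \cite{DR}, and Yun constructed motives with $p$-adic monodromy $G_2$, $E_7$ and $E_8$ \cite{Yun}. Patrikis obtained geometric representations of every exceptional type for almost all $p$ \cite{Pat1,Pat2}, and compatible systems of type $E_6$ were found in \cite{E6}. These constructions either specialize a local system on a curve or lift a residual representation with the help of auxiliary primes. Neither procedure yields conductor one.

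In another direction, Greenberg began the study of representations with open image that ramify only at $p$ \cite{Greenberg}. The most general result that we know is due to Ray \cite{Ray}. It covers a large class of split groups at odd primes that are good for the group, but gives no $p$-adic Hodge theoretic control at $p$.

\subsection{The conductor one problem}
Chenevier and Renard gave conjectural counts of the conductor one representations with prescribed weights for several classical groups and for $G_2$ \cite{CR}. In those cases automorphic methods are available; see \cite{CheG2} for $G_2$. Shan formulates the problem for a general group \cite[Question 2]{Shan} and conjectures an exact count for $F_4$ \cite[Conjecture A]{Shan}. The groups $F_4$ and $E_8$ have no Shimura varieties, so the usual passage from automorphic forms to Galois representations is unavailable. To our knowledge, no conductor one representation of $\Gal_\Q$ with monodromy $F_4$, $E_7$ or $E_8$ was known for any $p$.

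\subsection{Open image from a $p$-adic family}
We settle the existence problem for these groups, at every prime and with coefficients in $\Qp$.

\begin{theo}
Let $p$ be a prime and let $G$ be a split semisimple adjoint group over $\Qp$ whose Weyl group contains $-1$, for instance $G_2$, $F_4$, $E_7$ or $E_8$. There are infinitely many pairwise non-conjugate representations $\Gal_\Q\to G(\Qp)$ of conductor one with open image. Their Hodge--Tate cocharacters include a set of dominant cocharacters of positive density (Theorem~\ref{thm:main}). The number of them with a given Hodge--Tate cocharacter is unbounded (Proposition~\ref{prop:many}).
\end{theo}

Like Patrikis \cite{Pat1}, we start from a modular form and the principal homomorphism $\PGL_2\to G$. However, we deform the resulting representation in characteristic zero, so the residual representation needs no hypothesis and no auxiliary primes appear. Theorems of Newton and Thorne \cite{NTsym,NTsel,Thorne} give the vanishing of its adjoint Selmer group. It follows that the global deformations meet a family of local trianguline deformations transversally, and the implicit function theorem then moves the Hodge--Tate weights in any direction we like. This use of Selmer groups is familiar from eigenvarieties for $\GL_2$ and unitary groups \cite{Kis03,BC09,CheFern}. Here it is carried out with no eigenvariety for $G$.

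To see that the image is open, we use the Sen operator as a diagonal element that separates the root spaces. The principal $\mathfrak{sl}_2$ meets every simple root direction, so all of them lie in the Lie algebra of the image. Isolating root spaces in this way goes back to Kuranishi \cite{Kur}. A version with diagonal braids is used in \cite{GLPS} to prove density for the Burau representation.

\subsection{The remaining Dynkin types}
When $-1$ is not in the Weyl group, conductor one representations of $\Gal_\Q$ with generic weights are not expected to exist (Remark~\ref{rem:nec}). A quadratic extension removes the obstruction.

\begin{theo}
Let $G$ be any split semisimple adjoint group over $\Qp$, for instance $E_6$ or $\PGL_n$, and let $K$ be an imaginary quadratic field in which $p$ splits. There are infinitely many pairwise non-conjugate representations $\Gal_K\to G(\Qp)$ of conductor one with open image (Theorem~\ref{thm:main}).
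\end{theo}

\subsection{Organization}
Section~\ref{sec:base} introduces the representation to be deformed and its Selmer group. Section~\ref{sec:phigamma} contains the local theory. In Section~\ref{sec:main} we intersect the local and global families and prove the main theorem. Section~\ref{sec:count} relates the result to the counting problem.

\section{The principal $\PGL_2$ and forms of level one}\label{sec:base}

Let $G\neq1$ be a pinned split semisimple adjoint group over $\Qp$ with Borel subgroup $B=TN$, Lie algebras $\fg,\fb,\ft,\fn$, and roots $\Phi$. It is the identity component of $\Aut(\fg)$. We view $X_*(T)$ as a lattice in $\ft$. Let $\lambda\in X_*(T)$ pair to $1$ with every simple root. A cocharacter $\mu$ is \emph{strictly dominant} if $\langle\alpha,\mu\rangle>0$ for all $\alpha>0$. It is \emph{strongly regular} if the integers $\langle\alpha,\mu\rangle$, $\alpha\in\Phi$, are pairwise distinct. The second condition excludes only finitely many hyperplanes.

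Let $\iota\colon\PGL_2\to G$ be the principal homomorphism of the pinning \cite{Kos}. It satisfies $\iota(\diag(x,1))=\lambda(x)$. Its differential sends the upper (lower) triangular nilpotent generator to a sum of nonzero vectors, one in each simple (negative simple) root space. Under $\iota$,
\begin{equation}\label{eq:kostant}
\fg\cong\bigoplus_i\Sym^{2m_i}\otimes{\det}^{-m_i},\qquad m_i\geq1,
\end{equation}
where the $m_i$ are the exponents of $G$. Let $w_0$ be the longest element of the Weyl group and let $\theta$ be the pinned automorphism that acts on $\ft$ by $-w_0$. It centralizes the image of $\iota$ and commutes with all pinned automorphisms. We have $\theta=1$ exactly when the Weyl group contains $-1$.

\begin{lemma}\label{lem:theta}
The automorphism $\theta$ acts on the $i$th summand of \eqref{eq:kostant} by $(-1)^{m_i+1}$. If $s=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, then the $(-1)$-eigenspace of $\iota(s)\theta$ on $\fg$ has dimension $\dim\fb$.
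\end{lemma}

\begin{proof}
The element $\iota(s)$ normalizes $T$ and sends $\lambda$ to $-\lambda$, so it represents $w_0$. Hence the involution $\iota(s)\theta$ is $-1$ on $\ft$ and exchanges $\fg_\alpha$ with $\fg_{-\alpha}$. This proves the second claim. The zero weight line of the $i$th summand lies in $\ft$, and $s$ acts on it by $(-1)^{m_i}$. So $\theta$ acts on this line by $(-1)^{m_i+1}$, and the line generates the summand under $\PGL_2$.
\end{proof}

Let $f=\sum a_nq^n$ be a normalized cuspidal eigenform of level one and weight $k$. We call $f$ \emph{admissible} if it is equipped with an embedding of its Hecke field into $\Qp$ for which $v_p(a_p)<(k-1)/2$. The roots $a,b$ of $X^2-a_pX+p^{k-1}$ then have different valuations and lie in $\Qp$.

\begin{lemma}\label{lem:admissible}
For every $p$ there is an admissible form with $v_p(a_p)>0$. The form $\Delta$ is admissible whenever $\tau(p)\ne0$.
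\end{lemma}

\begin{proof}
We have $\tau(2)=-24$ and $\tau(3)=252$, which settles $p\le3$. For $p\geq5$, Deligne's bound gives $|\tau(p)|\le2p^{11/2}<p^6$, which proves the second claim.

For the first claim with $p\geq5$, consider the eigencurve of tame level one at the $p$-stabilization of $E_4$ with $U_p=p^3$. This $\Qp$-point is smooth \cite{BC06}, so it has a neighborhood that is a disc over $\Qp$ on which the slope is $3$. The weight map is not constant on the disc. The image of its $\Qp$-points therefore contains a nonempty open set of $\Qp$-points in the weight disc around $4$, and hence an integer weight $k>8$. By Coleman's criterion \cite{Coleman}, the corresponding point is a classical eigenform on $\Gamma_0(p)$. Its slope is none of $0$, $k-1$, $(k-2)/2$, so it is neither Eisenstein nor new at $p$. It thus comes from a cusp form of level one with eigenvalues in $\Qp$ and $v_p(a_p)=3$.
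\end{proof}

Fix an admissible $f$. Let $\chi$ be the cyclotomic character, normalized to have Hodge--Tate weight $1$, and write $\Gal_p=\Gal_{\Qp}$. Let $V$ be the representation over $\Qp$ attached to $f$ with determinant $\chi^{k-1}$, and let $r\colon\Gal_\Q\to\PGL_2(\Qp)$ be its projectivization. The representation $V$ is odd and has conductor one. Its weights are $0$ and $k-1$, and $\varphi$ has eigenvalues $a^{-1},b^{-1}$ on $\Dcris(V)$ \cite{Scholl}. Its image contains an open subgroup of $\SL_2(\Qp)$ \cite{Ribet}. Put $S_m=\Sym^{2m}V\otimes\det(V)^{-m}$. By Deligne's bound, $S_m$ is \emph{pure of weight zero}: the eigenvalues of Frobenius at $\ell\ne p$, and those of $\varphi$ on $\Dcris(S_m)$, are algebraic numbers of complex absolute value one.

If $\theta=1$, put $K=\Q$. Otherwise, let $K$ be any imaginary quadratic field in which $p$ splits. In both cases $\Gal_p\subset\Gal_K$. Let $\psi$ be the character of $\Gal_\Q$ with kernel $\Gal_K$. Let $\Sigma$ consist of $p$ and the primes ramified in $K$, and let $\Pi$ be the Galois group of the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$. Our starting point is
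\[
\rho_0\colon\Pi\to G(\Qp)\rtimes\langle\theta\rangle\subset\Aut(\fg)(\Qp),\qquad
\rho_0(\sigma)=\begin{cases}\iota(r(\sigma))&\text{if }\psi(\sigma)=1,\\ \iota(r(\sigma))\,\theta&\text{otherwise.}\end{cases}
\]
Its Hodge--Tate cocharacter is $\mu_0=(k-1)\lambda$. In all cohomology groups, $\fg$ carries the action given by $\rho_0$. By Lemma~\ref{lem:theta},
\begin{equation}\label{eq:gdecomp}
\fg\cong\bigoplus_iS_{m_i}\otimes\psi^{m_i+1},
\end{equation}
and all the $m_i$ are odd if $K=\Q$. In particular $H^0(\Pi,\fg)=0$. Purity and local duality give $H^2(\Gal_p,\fg)=0$. We write $H^1_f\subset H^1_g$ for the crystalline and de Rham subspaces of Bloch and Kato \cite{BK}.

\begin{proposition}\label{prop:selmer}
A class in $H^1(\Pi,\fg)$ whose restriction to $\Gal_p$ lies in $H^1_g(\Gal_p,\fg)$ is zero.
\end{proposition}

\begin{proof}
By purity, $\Dcris(\fg^*(1))^{\varphi=1}=0$, so $H^1_g=H^1_f$ at $p$ \cite[Corollary 3.8.4]{BK}. For $\ell\ne p$, purity gives $H^0(\Q_\ell,\fg(-1))=0$, so every class is unramified at $\ell$. By \eqref{eq:gdecomp}, it is enough to show that $H^1_f(\Q,S_m\otimes\psi_F^{m+1})=0$ for every $m\geq1$ and every imaginary quadratic field $F$ with character $\psi_F$.

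We use two theorems. First, all symmetric powers of a level one eigenform are automorphic and cuspidal \cite{NTsym}. Second, let $\pi$ be a polarizable, regular algebraic, cuspidal representation of $\GL_n$ over a CM field $F$ whose $p$-adic representation $r_\pi$ is irreducible on $\Gal_{F(\zeta_{p^\infty})}$. Then $H^1_f(F^+,\ad r_\pi)=0$ \cite[Theorem A]{Thorne}; see also \cite{NTsel}. Here complex conjugation $c$ acts on $\ad r_\pi$ as minus the adjoint for the polarization.

Take for $\pi$ the base change to $F$ of the self-dual twist of the $2m$th symmetric power of $f$. The representation $S_m$ is absolutely irreducible on $\Gal_{F(\zeta_{p^\infty})}$. So $\pi$ is cuspidal and the theorem applies, with $r_\pi$ a Tate twist of $S_m$. The polarization is $(\,\cdot\,,c\,\cdot\,)$, where $(\,\cdot\,,\cdot\,)$ is the invariant symmetric form on $S_m$. Thus $c$ acts on $\End(S_m)=\bigoplus_{j=0}^{2m}S_j$ by its usual action composed with minus the transpose. Transposition acts on $S_j$ by $(-1)^j$. Hence $\ad r_\pi=\bigoplus_jS_j\otimes\psi_F^{j+1}$, and the summand $j=m$ gives the claim.
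\end{proof}

\section{$(\varphi,\Gamma)$-modules with Borel structure}\label{sec:phigamma}

The results of this section are known for $\GL_n$ \cite{BC09,CheDens}. For general groups, closely related smoothness and crystallinity statements are proved by Conti, Moakher and Quast \cite{CMQ}, extending work of de Daruvar, also by induction along a central series of $N$. We prove the versions that we need.

Let $A$ be an affinoid $\Qp$-algebra and $\cR_A$ the Robba ring over $A$; put $\cR=\cR_{\Qp}$. Let $\Gamma=\Gal(\Qp(\zeta_{p^\infty})/\Qp)$, identified with $\Zp^\times$ by $\chi$. Let $C=\{\pm1\}$ if $p=2$, and $C=1$ otherwise. Fix $\gamma$ with $\Gamma=C\times\overline{\langle\gamma\rangle}$. The cohomology of a $(\varphi,\Gamma)$-module $D$ is that of the Herr complex
\[
D^C\longrightarrow D^C\oplus D^C\xrightarrow{\ \partial\ }D^C,\qquad\partial(s,s')=(\gamma-1)s-(\varphi-1)s',
\]
whose first map is $(\varphi-1,\gamma-1)$. For a continuous character $\eta\colon\Qp^\times\to A^\times$, the rank one module $\cR_A(\eta)$ has a basis on which $\varphi$ acts by $\eta(p)$ and $\Gamma$ acts by $\eta|_{\Zp^\times}$. We write $\unr(u)$ for the character that is trivial on $\Zp^\times$ and sends $p$ to $u$. We use the following facts.
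\begin{enumerate}
\item[(a)] There is an exact, fully faithful tensor functor $\Drig$ from continuous representations of $\Gal_p$ on finite projective $A$-modules to $(\varphi,\Gamma)$-modules over $\cR_A$. It commutes with base change \cite{BeCo}, \cite[Theorem 2.2.17]{KPX}.
\item[(b)] If the fiber of $D$ at a point of $\mathrm{Sp}\,A$ is in the image of $\Drig$, then so is the restriction of $D$ to some affinoid neighborhood of that point \cite[Theorem 0.2]{KL}.
\item[(c)] The groups $H^i(D)$ are finite $A$-modules, and $H^1$ classifies extensions. If $A$ is a field, then $h^0-h^1+h^2=-\operatorname{rank}D$ \cite{Liu,KPX}.
\item[(d)] If $A$ is a field and $\eta(p)\notin p^\Z$, then $H^0$ and $H^2$ of $\cR_A(\eta)$ vanish. Moreover $H^2(\cR)=0$ and $H^1(\cR)=\Hom_{\mathrm{cont}}(\Qp^\times,\Qp)$, where $z$ is represented by the constant cocycle $(z(p),z(\gamma))$ \cite{Liu}, \cite[Proposition 6.2.8]{KPX}.
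\end{enumerate}

A continuous homomorphism $\delta\colon\Qp^\times\to T(A)$ defines commuting operators
\[
\varphi_\delta=\Ad\delta(p)\circ\varphi,\qquad\sigma_\delta=\Ad\delta(\sigma)\circ\sigma\quad(\sigma\in\Gamma)
\]
on $N(\cR_A)$ and on $\fg\otimes\cR_A$. A \emph{triangular datum} over $A$ is a triple $(\delta,u,v)$ in which $u,v\in N(\cR_A)$ are fixed by $\sigma_\delta$ for $\sigma\in C$, and
\begin{equation}\label{eq:cocycle}
u\,\varphi_\delta(v)=v\,\gamma_\delta(u).
\end{equation}
Let $D(\delta,u,v)$ be $\fg\otimes\cR_A$, with $\varphi$ acting by $\Ad(u)\varphi_\delta$, with $\gamma$ acting by $\Ad(v)\gamma_\delta$, and with $\sigma\in C$ acting by $\sigma_\delta$. Equation \eqref{eq:cocycle} says that the first two operators commute.

\begin{lemma}\label{lem:module}
These operators make $D(\delta,u,v)$ a Lie algebra in the category of $(\varphi,\Gamma)$-modules over $\cR_A$.
\end{lemma}

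\begin{proof}
A $B$-stable flag in $\fg$ gives a stable filtration with quotients $\cR_A(\alpha\circ\delta)$, $\alpha\in\Phi$, and $\cR_A$. Consider an extension of two $(\varphi,\Gamma)$-modules that carries commuting semilinear actions of $\varphi$, $\gamma$ and $C$. A $C$-equivariant splitting describes it by a Herr $1$-cocycle, so by (c) it is an extension of $(\varphi,\Gamma)$-modules. By induction, the actions of $\gamma$ and $C$ extend continuously to $\Gamma$. The bracket commutes with $\varphi$, $\gamma$ and $C$, hence with $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $A$ be a Tate algebra and $I=\fm^2$, where $\fm$ is the ideal of the origin. Suppose that $\delta\colon\Qp^\times\to T(A)$ satisfies $\alpha(\delta(p))\notin p^\Z$ at every point of $\mathrm{Sp}\,A$, for every $\alpha>0$. Then each triangular datum over $A/I$ with character $\delta\bmod I$ lifts to a triangular datum with character $\delta$.
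\end{lemma}

\begin{proof}
The group $H^2=\operatorname{coker}\partial$ commutes with passage to fibers. By (c), (d) and Nakayama's lemma, $\partial$ is surjective for $\cR_A(\alpha\circ\delta)$ when $\alpha>0$. As $\partial$ is $A$-linear, it is also surjective for $I\cR_A(\alpha\circ\delta)$.

Identify $N$ with $\fn$ by the exponential, and let $\fn_j$ be the sum of the root spaces of height $j$. By averaging over $C$, lift the given pair to $C$-invariant elements $u,v\in N(\cR_A)$. The defect
\[
\omega=\log\big(u\varphi_\delta(v)\cdot(v\gamma_\delta(u))^{-1}\big)
\]
is $C$-invariant and lies in $\fn\otimes I\cR_A$. Suppose that it lies in $\fn_{\geq j}\otimes I\cR_A$. Replace $u,v$ by $\exp(s)u$, $\exp(s')v$, with $s,s'\in(\fn_j\otimes I\cR_A)^C$. Since $\fn_{\ge j}$ is central modulo $\fn_{>j}$, the new defect is congruent to
\[
\omega+s+\varphi_\delta s'-s'-\gamma_\delta s=\omega-\partial(s,s')\pmod{\fn_{>j}}.
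\]
So we can move the defect into $\fn_{>j}\otimes I\cR_A$. After finitely many steps it is zero.
\end{proof}

\begin{lemma}\label{lem:crys}
Let $A=\Qp$ or $\Qp[\epsilon]/(\epsilon^2)$, and let $D=D(\delta,u,v)$. Suppose that $\delta$ agrees on $\Zp^\times$ with a strictly dominant cocharacter $\mu$. Then $D$ is de Rham. If moreover $A=\Qp$ and $\alpha(\delta(p))\notin p^\Z$ for all $\alpha\in\Phi$, then $D$ is crystalline and its Sen operator is conjugate to $\ad\mu$ by an automorphism of the Lie algebra.
\end{lemma}

\begin{proof}
Filter $\fg$ by the sums $\fg^{\geq j}$ of the weight spaces of $\mu$. The group $N$ preserves this filtration and acts trivially on its quotients. Hence $D$ has a filtration whose $j$th quotient $D_j$ is a direct sum of modules $\cR_A(x^j\unr(\ast))$. Each $D_j$ is crystalline.

We now argue as in \cite[Proposition 2.3.4]{BC09}. Put $F_n=\Qp(\zeta_{p^n})$ with $n$ large, and let $\Ddif$ be the associated semilinear representation of $\Gamma$ over $F_n[[t]]$. Then $\Ddif(D_j)$ is a sum of copies of $t^jF_n[[t]]$. For $i>0$ we have $H^1(\Gamma,t^iF_n[[t]])=0$. By descending induction on $j$, the filtration on $\Ddif(D)$ splits. Thus $D$ is de Rham.

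Now make the additional assumptions. By the $p$-adic monodromy theorem $D$ is potentially semistable, and $\mathbf D_{\mathrm{pst}}$ is an exact tensor functor on such modules \cite{Ber02,Ber08}. Inertia acts on $\mathbf D_{\mathrm{pst}}(D)$ through a finite group, and it acts unipotently because the $D_j$ are crystalline. So $D$ is semistable. The eigenvalues of $\varphi$ on $\Dst(D)$ are $1$ and the numbers $\alpha(\delta(p))p^{-\langle\alpha,\mu\rangle}$. None of them equals $p^{-1}$.

The Lie algebra $\Dst(D)$ has nondegenerate Killing form, because $D$ does. Its monodromy operator is a derivation, so it equals $\ad e$ for some $e\in\Dst(D)$. The relation $\ad(e)\varphi=p\varphi\ad(e)$ gives $\varphi(e)=p^{-1}e$. Hence $e=0$ and $D$ is crystalline.

Finally, the Sen operator is a derivation of $\Ddif(D)/t=\fg\otimes F_n$ that preserves $\fb\otimes F_n$. It is therefore $\ad\Theta$ with $\Theta\in\fb\otimes F_n$. Its action on the graded pieces shows that $\Theta\equiv\mu$ modulo $\fn$. Since $\mu$ is regular, $\Theta$ is conjugate to $\mu$ under $N(F_n)$.
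\end{proof}

\section{Representations of conductor one}\label{sec:main}

By a \emph{family} we mean a continuous homomorphism into $\Aut(\fg)(A)$, where $A$ is the ring of functions on a closed polydisc over $\Qp$, that specializes to $\rho_0$ at the origin. To \emph{shrink} a polydisc is to replace it by a smaller one with the same center. Polydiscs are connected, so in a family each Galois element stays in the same component of $\Aut(\fg)$.

We first find a triangular datum for $\rho_0$. One of the two $\varphi$-eigenlines of $\Dcris(V)$ differs from the line $\mathrm{Fil}^0$; say it has eigenvalue $a^{-1}$. By \cite[Proposition 2.4.1]{BC09} it determines an exact sequence
\[
0\to\cR(x^{k-1}\unr(a^{-1}))\to\Drig(V)\to\cR(\unr(b^{-1}))\to0 .
\]
Choose a basis of $C$-eigenvectors adapted to this sequence, and apply $\iota$ to the matrices of $\varphi$ and $\gamma$. This gives a triangular datum $(\delta_0,u_0,v_0)$ over $\Qp$ with
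\[
\delta_0=\lambda\circ\big(x^{k-1}\unr(b/a)\big).
\]
Since $\Drig$ is a tensor functor, $D_0=D(\delta_0,u_0,v_0)$ is isomorphic to $\Drig(\fg)$ as a Lie algebra. The number $b/a$ has complex absolute value one and nonzero $p$-adic valuation. No nonzero power of it lies in $p^\Z$, so
\begin{equation}\label{eq:generic}
\alpha(\delta_0(p))\notin p^\Z\qquad\text{for all }\alpha\in\Phi.
\end{equation}

Let $\fn_0\subset\fb_0\subset D_0$ be the submodules $\fn\otimes\cR$ and $\fb\otimes\cR$. By (d), a class $z\in H^1(\fb_0)$ has an image $\bar z$ in $H^1(\fb_0/\fn_0)=\Hom_{\mathrm{cont}}(\Qp^\times,\ft)$. Define $\wt(z)\in\ft$ by $\bar z(x)=\log(x)\wt(z)$ for $x\in\Zp^\times$. Put $h=\dim H^0(\Gal_p,\fg)=\dim H^0(D_0)$.

\begin{lemma}\label{lem:borel}
The map $H^1(\fb_0)\to H^1(D_0)$ is injective. The map $\wt\colon H^1(\fb_0)\to\ft$ is surjective, and its kernel has dimension $\dim\fn+h$.
\end{lemma}

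\begin{proof}
By \eqref{eq:generic} and (d), $H^0(D_0/\fb_0)=0$ and $H^2(\fn_0)=0$. The first vanishing gives the injectivity and $h^0(\fb_0)=h$. The second shows that $z\mapsto\bar z$ is surjective and that $H^2(\fb_0)=0$. By (c), $h^1(\fb_0)=\dim\fb+h$.
\end{proof}

\begin{proposition}\label{prop:local}
There is a polydisc $Y$ around the origin of the vector space $H^1(\fb_0)$ and a family $\rho^Y$ of representations of $\Gal_p$ over $Y$ with the following properties.
\begin{enumerate}
\item The derivative $\kappa\colon H^1(\fb_0)\to H^1(\Gal_p,\fg)$ of the family at the origin is injective and maps $\ker(\wt)$ into $H^1_g(\Gal_p,\fg)$.
\item Let $y\in Y(\Qp)$, and suppose that $\mu=\mu_0+\wt(y)$ is a strictly dominant element of $\mu_0+2(p-1)X_*(T)$. Then $\rho^Y_y$ is crystalline, and its Sen operator is $\Aut(\fg)(\Cp)$-conjugate to $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
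Choose a basis $z_1,\dots,z_d$ of $H^1(\fb_0)$, with dual coordinates $y_1,\dots,y_d$. By (d), we may represent $z_i$ by a cocycle $(z_i^\varphi,z_i^\gamma)$ whose $\ft$-components are the constants $(\bar z_i(p),\bar z_i(\gamma))$. On a small polydisc $Y=\mathrm{Sp}\,A$, define
\[
\delta=\delta_0\cdot\exp\Big(\sum_iy_i\bar z_i\Big)\colon\Qp^\times\to T(A).
\]
Shrink $Y$ so that \eqref{eq:generic} holds for $\delta$ at every point. On $D_0\otimes A/\fm^2$, consider the operators
\[
\Big(1+\sum_iy_i\ad z_i^\varphi\Big)\varphi,\qquad\Big(1+\sum_iy_i\ad z_i^\gamma\Big)\gamma.
\]
They commute by the cocycle condition. By the choice of $\ft$-components, they come from a triangular datum with character $\delta\bmod\fm^2$. Lemma~\ref{lem:lift} lifts it to a datum $(\delta,u,v)$ over $A$. Put $D=D(\delta,u,v)$.

The fiber of $D$ at the origin is $\Drig(\fg)$. By (b), after shrinking we have $D=\Drig(V_A)$ for a representation $V_A$ that is free over $A$. By (a), the bracket of $D$ comes from an equivariant Lie bracket on $V_A$. Semisimple Lie algebras are rigid: since $H^2_{\mathrm{Lie}}(\fg,\fg)=0$, the orbit map from $\GL(\fg)$ to the scheme of Lie brackets is smooth. After shrinking again, there is therefore an isomorphism of Lie algebras $V_A\cong\fg\otimes A$ extending the given one at the origin. This defines $\rho^Y$.

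(1) The first order deformation of $D_0$ in the direction $z$ has extension class $\ad z\in H^1(\End D_0)$. Its Galois counterpart has class $\ad\kappa(z)\in H^1(\Gal_p,\End\fg)$. The trace form gives an $\Aut(\fg)$-equivariant retraction of $\ad\colon\fg\to\End\fg$. If $\kappa(z)=0$, then both extensions split. So $z$ maps to zero in $H^1(D_0)$, and $z=0$ by Lemma~\ref{lem:borel}. If $\wt(z)=0$, then the character of the first order deformation agrees with $\mu_0$ on $\Zp^\times$. By Lemma~\ref{lem:crys}, the class $\ad\kappa(z)$ is de Rham. Applying the retraction, so is $\kappa(z)$.

(2) For $x\in\Zp^\times$ we have $\delta_y(x)=\mu_0(x)\exp(\log(x)\wt(y))$. This equals $\mu(x)$, because $x^n=\exp(n\log x)$ when $2(p-1)$ divides $n$. Now apply Lemma~\ref{lem:crys}.
\end{proof}

The next proposition is the transversality statement on which the construction rests.

\begin{proposition}\label{prop:transverse}
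We have $H^2(\Pi,\fg)=0$, and restriction induces an isomorphism
\[
H^1(\Pi,\fg)\longrightarrow H^1(\Gal_p,\fg)/\kappa(\ker\wt).
\]
\end{proposition}

\begin{proof}
The map is injective by Propositions~\ref{prop:selmer} and~\ref{prop:local}(1). The local Euler characteristic formula gives $h^1(\Gal_p,\fg)=\dim\fg+h$. By Lemma~\ref{lem:borel} and the injectivity of $\kappa$, the target has dimension $\dim\fg-\dim\fn=\dim\fb$.

Since $V$ is odd, complex conjugation acts on $\fg$ by a conjugate of $\iota(s)\theta$. The global Euler characteristic formula and Lemma~\ref{lem:theta} give $h^1(\Pi,\fg)=\dim\fb+h^2(\Pi,\fg)$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:def}
Let $\Pi'$ be $\Pi$ or $\Gal_p$. There is a family of representations of $\Pi'$ over a polydisc whose tangent space at the origin is identified, by differentiation, with the space of cocycles $Z^1(\Pi',\fg)$. After shrinking, every family of representations of $\Pi'$ is pulled back from this one along a map that preserves origins.
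\end{lemma}

\begin{proof}
Choose a stable lattice in $\fg$. Let $R$ be the universal lifting ring of its reduction, as a representation into a general linear group. This ring is Noetherian, because $\Pi'$ satisfies Mazur's finiteness condition. In the rigid generic fiber of $R$, take the closed subspace on which the representation preserves the bracket. By \cite[Lemma 2.3.3, Proposition 2.3.5]{Kis09}, its completed local ring at $\rho_0$ pro-represents the continuous liftings of $\rho_0$ to $\Aut(\fg)$ over local Artinian $\Qp$-algebras with residue field $\Qp$.

The group $\Aut(\fg)$ is smooth with Lie algebra $\fg$. So the tangent space is $Z^1(\Pi',\fg)$ and obstructions lie in $H^2(\Pi',\fg)$, which vanishes in both cases. The subspace is thus smooth at $\rho_0$, and a neighborhood of $\rho_0$ is a polydisc. By compactness of $\Pi'$, any family becomes integral and congruent to $\rho_0$ modulo $p$ after shrinking. The last claim then follows from the universal property of $R$.
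\end{proof}

Denote these polydiscs by $X$ for $\Pi$ and by $Z$ for $\Gal_p$, and the family over $X$ by $\rho^X$.

\begin{lemma}\label{lem:unram}
The restriction of $\rho^X$ to $\Gal_K$ is unramified away from $p$.
\end{lemma}

\begin{proof}
Let $\mathfrak l\nmid p$ be a finite place of $K$. Its inertia group acts trivially modulo the ideal $\fm$ of the origin. Suppose that it acts trivially modulo $\fm^j$. Modulo $\fm^{j+1}$, it then acts through a continuous $\Gal_{K_{\mathfrak l}}$-equivariant homomorphism to $\fg\otimes\fm^j/\fm^{j+1}$. Such a homomorphism factors through $\Zp(1)$, so it vanishes by purity. We conclude by induction, since $\bigcap_j\fm^j=0$.
\end{proof}

\begin{lemma}\label{lem:open}
There is a neighborhood $U$ of the origin in $X(\Qp)\times Y(\Qp)$ with the following property. Let $(\xi,y)\in U$ satisfy $\rho^X_\xi|_{\Gal_p}=\rho^Y_y$. If $\rho^Y_y$ is Hodge--Tate and its Sen operator is $\Aut(\fg)(\Cp)$-conjugate to a strongly regular cocharacter, then $\rho^X_\xi(\Gal_K)$ is open in $G(\Qp)$.
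\end{lemma}

\begin{proof}
The Sen operator of $\rho^Y_y$ is a derivation of $\fg\otimes\Cp$, so we may regard it as an element $\Theta_y\in\fg\otimes\Cp$. It depends continuously on $y$ \cite{Sen88}, \cite[\S4.1]{BeCo}. At the origin, $\Theta_0=\Ad\iota(g_0)\mu_0$ for some $g_0\in\PGL_2(\Cp)$.

The group $r(\Gal_K)$ is open in $\PGL_2(\Qp)$. We may therefore choose $\sigma\in\Gal_K$ such that $r(\sigma)$ is close to $1$ and both off-diagonal entries of $\Ad(g_0)^{-1}\log r(\sigma)$ are nonzero. Then $\Ad\iota(g_0)^{-1}\log\rho_0(\sigma)$ has a nonzero component in $\fg_\alpha$ and in $\fg_{-\alpha}$ for every simple root $\alpha$.

Since $\mu_0$ is regular, the map $G\times\ft\to\fg$, $(g,H)\mapsto\Ad(g)H$, is a submersion at $(\iota(g_0),\mu_0)$. For $y$ near $0$ we can thus write $\Theta_y=\Ad(g)H$, with $H\in\ft\otimes\Cp$ and $g\in G(\Cp)$ near $\iota(g_0)$. By continuity, there is a neighborhood $U$ of the origin on which
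\[
L=\Ad(g)^{-1}\log\rho^X_\xi(\sigma)
\]
still has nonzero components in all of these root spaces.

Let $(\xi,y)\in U$ be as in the statement. Let $\fh\subset\fg$ be the Lie algebra of the $p$-adic Lie group $\rho^X_\xi(\Gal_K)$, and put $\fh'=\Ad(g)^{-1}(\fh\otimes\Cp)$. Then $L\in\fh'$. Sen's theorem says that the Sen operator lies in the $\Cp$-span of the Lie algebra of the image of inertia \cite[Theorem 1]{Sen73}, so also $H\in\fh'$. By strong regularity the numbers $\alpha(H)$, $\alpha\in\Phi$, are nonzero and pairwise distinct. Each root component of $L$ is therefore obtained by applying a polynomial in $\ad H$ to $L$, and so lies in $\fh'$. Hence $\fh'$ contains $\fg_{\pm\alpha}$ for every simple $\alpha$. These spaces generate $\fg\otimes\Cp$, so $\fh=\fg$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be any prime, $G$ a split semisimple adjoint group over $\Qp$, and $f$ an admissible form of weight $k$. Let $K=\Q$ if the Weyl group of $G$ contains $-1$. Otherwise let $K$ be an imaginary quadratic field in which $p$ splits. There is an integer $M\geq1$ such that, for every strictly dominant
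\[
\mu\in(k-1)\lambda+MX_*(T),
\]
there is a continuous representation $\rho_\mu\colon\Gal_\Q\to G(\Qp)\rtimes\langle\theta\rangle$ with the following properties.
\begin{enumerate}
\item The restriction $\rho_\mu|_{\Gal_K}$ takes values in $G(\Qp)$ and has conductor one.
\item The Hodge--Tate cocharacter of $\rho_\mu|_{\Gal_p}$ is $G$-conjugate to $\mu$.
\item If $\mu$ is strongly regular, then $\rho_\mu(\Gal_K)$ is open in $G(\Qp)$.
\end{enumerate}
\end{theorem}

\begin{proof}
After shrinking $X$ and $Y$, Lemma~\ref{lem:def} gives analytic maps $\phi_X\colon X\to Z$ and $\phi_Y\colon Y\to Z$ that classify $\rho^X|_{\Gal_p}$ and $\rho^Y$. Use the coordinates of $Z$ to view it as a polydisc in $Z^1(\Gal_p,\fg)$, and consider the map of $p$-adic manifolds
\[
\Psi\colon X(\Qp)\times Y(\Qp)\to Z^1(\Gal_p,\fg)\times\ft,\qquad\Psi(\xi,y)=\big(\phi_X(\xi)-\phi_Y(y),\,\wt(y)\big).
\]
The derivative of $\phi_X$ at the origin is restriction of cocycles, so its image contains all coboundaries. By Proposition~\ref{prop:transverse}, this image and $d\phi_Y(\ker\wt)$ together span $Z^1(\Gal_p,\fg)$. Since $\wt$ is surjective, $\Psi$ is a submersion at the origin.

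Let $U$ be as in Lemma~\ref{lem:open}. By the implicit function theorem, $\Psi(U)$ contains $\{0\}\times p^nX_*(T)$ for some $n$. Put $M=2(p-1)p^n$. Given $\mu$ as in the statement, choose $(\xi,y)\in U$ with $\Psi(\xi,y)=(0,\mu-\mu_0)$, and put $\rho=\rho^X_\xi$. Then $\rho|_{\Gal_p}=\rho^Y_y$.

By connectedness of $X$, the representation $\rho$ takes values in $G(\Qp)\rtimes\langle\theta\rangle$ and maps $\Gal_K$ into $G(\Qp)$. By Proposition~\ref{prop:local}(2), its action on the faithful representation $\fg$ is crystalline at $p$. The places of $K$ above $p$ are conjugate under $\Gal_\Q$, so together with Lemma~\ref{lem:unram} this proves (1). Lemma~\ref{lem:open} proves (3).

The Sen operator of $\rho$ is $G$-conjugate to $\nu(\mu)$ for some pinned automorphism $\nu$. The representation $\rho_\mu=\nu^{-1}\rho\,\nu$ satisfies (2). It still satisfies (1) and (3), and it has the same target because $\nu$ commutes with $\theta$.
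\end{proof}

Admissible forms exist for every $p$ by Lemma~\ref{lem:admissible}. The strongly regular $\mu$ in Theorem~\ref{thm:main} have density $M^{-\dim T}$ among the dominant cocharacters, and distinct $\mu$ give non-conjugate representations. This proves the existence statements of the introduction. For the second of them, if $\theta=1$ one restricts $\rho_\mu$ from $\Q$ to the given quadratic field.

\section{Perspectives on the counting problem}\label{sec:count}

The problem in \cite{CR,Shan} is to count the representations with a given Hodge--Tate cocharacter. Varying the form $f$, as in the infinite fern of Gouv\^ea and Mazur, gives lower bounds.

\begin{proposition}\label{prop:many}
Let $p$, $G$ and $K$ be as in Theorem~\ref{thm:main}, and let $n\geq1$. There is a coset of a finite index subgroup of $X_*(T)$ in which every strongly regular dominant $\mu$ is the Hodge--Tate cocharacter of at least $n$ pairwise non-conjugate representations satisfying the conclusions of Theorem~\ref{thm:main}.
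\end{proposition}

\begin{proof}
We first find $n$ distinct admissible forms of the same weight. Suppose that we have $j$ of them, of weight $k$ and with $v_p(a_p)>0$. Lemma~\ref{lem:admissible} provides the case $j=1$. Their $2j$ stabilizations at $p$ are $\Qp$-points of the eigencurve with slopes strictly between $0$ and $k-1$. At such points, where $a\neq b$, the weight map is \'etale \cite[\S7.6]{Bel}. So we get $2j$ disjoint sections of constant slope, defined over $\Qp$, on a disc around $k$. Specialize them at an integer weight $k'>2k$ in this disc. As in Lemma~\ref{lem:admissible}, we obtain stabilizations of admissible forms of weight $k'$ with $v_p(a_p)>0$. These $2j$ forms are distinct, since a form has at most one stabilization of slope less than $(k'-1)/2$. Now iterate.

The $n$ resulting representations $\rho_0$ have distinct characters on $\fg$. Otherwise, comparing the three-dimensional summands in \eqref{eq:gdecomp} shows that two of the representations $V$ differ by a quadratic character. That character has conductor one, so it is trivial.

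In the proof of Theorem~\ref{thm:main}, the neighborhood $U$ may be taken as small as we wish, and conjugation by $\nu$ does not change traces on $\fg$. We can therefore arrange that the $n$ representations $\rho_\mu$ also have distinct characters on $\fg$. It remains to take a common multiple of the $n$ integers $M$.
\end{proof}

\begin{remark}
For $G=F_4$, a strictly dominant cocharacter is a quadruple of positive integers, and \cite[Conjecture A]{Shan} predicts the number of $26$-dimensional conductor one representations of type $F_4$ for each quadruple. Proposition~\ref{prop:many} shows that, for every $p$ and $n$, this number is at least $n$ on a set of quadruples of positive density. We do not obtain the exact count, and our proof gives no explicit value of $M$. Nor do we show that the $\rho_\mu$ are automorphic or motivic.
\end{remark}

\begin{remark}\label{rem:nec}
The condition on the Weyl group should be necessary over $\Q$. Suppose that a representation of $\Gal_\Q$ with dense image in $G$ comes from a motive with motivic Galois group $G$, as the conjectures of Fontaine--Mazur and Tate predict. Complex conjugation is then an element of $G$ that carries the Hodge cocharacter $\mu$ to $-\mu$. If $\mu$ is dominant, this gives $\theta(\mu)=\mu$. For strongly regular $\mu$ it forces $\theta=1$.
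\end{remark}

\end{document}
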